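\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal G}

\title[Perturbed polynomial partitioning and semialgebraic hypergraphs]{Perturbed polynomial partitioning and semialgebraic hypergraphs: a short proof of the optimal regularity lemma}
\author{Claude}
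\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the optimal and oblivious regularity lemma of Tidor and Yu. It states that the vertex classes of a $k$-uniform semialgebraic hypergraph in $\R^d$ of total degree $D$ can be split, without looking at the edges, into $O_{d,k}((D/\epsilon)^d)$ parts that are homogeneous up to error $\epsilon$. The original proof builds a multilevel partition from Walsh's polynomial method over varieties and analyzes it with the real B\'ezout inequality of Barone and Basu. Ours moves the vertices slightly and uses one partitioning polynomial for each vertex class. The only result it quotes is the polynomial ham sandwich theorem.

The same method shows that the partitions can be made equitable with no loss in the bound, as Tidor and Yu conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Many relations in discrete geometry are decided by the signs of a few polynomials. Whether two disks meet depends on one quadratic in their centers and radii, and whether three points of the plane are collinear depends on one determinant. The hypergraphs that record such relations are called semialgebraic. They have far more structure than arbitrary hypergraphs, to an extent governed by the dimension of the space containing the vertices and by the degrees of the polynomials.

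In this paper we give a new proof of the sharp form of this statement, the regularity lemma of Tidor and Yu \cite{TY24}.

\subsection{Regularity lemmas}
Szemer\'edi \cite{Sze78} showed that every graph can be cut into boundedly many parts so that most pairs of parts look random, and Gowers \cite{Gow97} showed that a tower-type number of parts may be needed. In the semialgebraic setting most tuples of parts can be made complete or empty. This follows for graphs from work of Alon, Pach, Pinchasi, Radoi\v{c}i\'c, and Sharir \cite{APPRS05}, and was proved for hypergraphs by Fox, Gromov, Lafforgue, Naor, and Pach \cite{FGLNP12}. Fox, Pach, and Suk \cite{FPS16} made the number of parts polynomial in $1/\epsilon$. The exponent was then lowered to $d+o(1)$ by Rubin \cite{Rub24} and, independently, to $d$ by Tidor and Yu. We use the definitions of \cite{TY24}.

\begin{definition}
Let $P_1,\ldots,P_k\subset\R^d$ be finite and non-empty, and let $E\subseteq P_1\times\cdots\times P_k\subset\R^{dk}$. The $k$-partite hypergraph $H=(P_1\sqcup\cdots\sqcup P_k,E)$ is \emph{semialgebraic of total degree at most $D$} if
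\[E=\{p\in P_1\times\cdots\times P_k:\Phi(\sgn g_1(p),\ldots,\sgn g_t(p))=1\}\]
for some function $\Phi\colon\{-1,0,1\}^t\to\{0,1\}$ and some real polynomials $g_1,\ldots,g_t$ on $\R^{dk}$ with $\sum_r\deg g_r\leq D$. The other elements of $P_1\times\cdots\times P_k$ are the \emph{non-edges} of $H$.
\end{definition}

\begin{definition}
Let $\Pi_i$ be a partition of $P_i$ for each $i\in[k]$. A \emph{box} is a product $\pi_1\times\cdots\times\pi_k$ with $\pi_i\in\Pi_i$. It is \emph{homogeneous} unless it contains both an edge and a non-edge. We call $\Pi_1,\ldots,\Pi_k$ a \emph{homogeneous partition of $H$ with error $\epsilon$} if the non-homogeneous boxes cover at most an $\epsilon$-fraction of $P_1\times\cdots\times P_k$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{TY24}}]
\label{thm:main}
Let $d,k,D\geq1$ and $0<\epsilon\leq1$. Any finite sets $P_1,\ldots,P_k\subset\R^d$ have partitions $\Pi_1,\ldots,\Pi_k$, each with
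\[O_{d,k}\left((D/\epsilon)^d\right)\]
parts, that form a homogeneous partition with error $\epsilon$ simultaneously for all semialgebraic hypergraphs on $P_1,\ldots,P_k$ of total degree at most $D$.
\end{theorem}

The bound is best possible in both $D$ and $\epsilon$ \cite[Section 7]{TY24}. Tidor and Yu also considered \emph{equitable} partitions, in which the sizes of any two parts differ by at most one. For these they obtained $O_{d,k}(D^d\epsilon^{-(d+1)})$ parts. They removed the extra factor of $1/\epsilon$ when $d=1$ and conjectured that it can always be removed \cite[Conjecture 8.2]{TY24}. A brief addition to our proof confirms this.

\begin{theorem}
\label{thm:equitable}
Theorem~\ref{thm:main} remains true if $\Pi_1,\ldots,\Pi_k$ are required to be equitable.
\end{theorem}

\subsection{Proof technique and comparison to previous work}
The polynomial partitioning theorem of Guth and Katz \cite{GK15} provides a polynomial $f$ of low degree such that no connected component of $\R^d\setminus Z(f)$ holds many points of a given set. The proofs in \cite{Rub24,TY24}, following an idea of Bukh and Vasileuski \cite{BV24}, partition each $P_i$ and then count the products of cells in $\R^{dk}$ that a defining polynomial of $H$ crosses. We keep this outline.

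Most of the work in those proofs is spent on the points that fall on $Z(f)$. Rubin iterates partitions of constant degree, which costs a factor of $\epsilon^{-o(1)}$. Tidor and Yu partition again inside each irreducible component of $Z(f)$, and continue down through all dimensions. This requires three results of Walsh \cite{Wal20}: polynomial partitioning over varieties of large degree, a converse to B\'ezout's theorem for partial degrees, and the excision of components of excess dimension. The cells are then counted with the real B\'ezout inequality of Barone and Basu \cite{BB16}. We know of no other proof of Theorem~\ref{thm:main}.

It is natural to try to move the points off $Z(f)$ instead. Perturbation is combined with polynomial partitioning in \cite{AMS13,BV24}. Closest to our work, Rubin \cite[Theorem 1.8]{Rub24} uses it to get $O_{d,k,D}(\epsilon^{-d})$ parts from a single polynomial, provided that the defining relation is \emph{sharp}, meaning that small motions of the vertices do not change it. This leaves out relations such as incidence and unit distance.

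Our first observation is that sharpness costs only a factor of two in $D$. Replace each defining polynomial $g$ by the pair $g\pm\delta$, a device familiar from the counting of sign patterns (see, e.g., \cite{PR93}). The new description tolerates small motions. Moreover, a fixed vertex set carries only finitely many hypergraphs, so a single tolerance serves them all and the partition stays oblivious. We then run the Guth--Katz construction on small neighborhoods of the points, shrinking them as we go, and no point ends up on $Z(f)$.

It remains to count the cells of one polynomial $f$ that another polynomial $g$ crosses. For Theorem~\ref{thm:main} the required bound is known (\cite{BB12}; see also \cite[Theorem A.2]{ST12}), but it has a direct proof. Dividing $f$ by a perturbation of $g$ lowers its degree in one variable, and the cells can then be counted through the critical points of a single polynomial. The use of critical points is classical \cite{Mil64}. The device of adding high powers of the variables, which lets linear algebra replace B\'ezout's theorem, comes from algorithmic real algebraic geometry \cite[Chapter 12]{BPR06}. Our count allows a different degree in each variable. Together with the halving argument from Matou\v{s}ek's partition theorem \cite{Mat92}, this gives Theorem~\ref{thm:equitable}.

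We bypass the multilevel partitioning theorem of \cite{TY24} and do not reprove it. Its cells contain the original points, whereas ours contain only the moved points.

\subsection*{Structure of paper}
Section~\ref{sec:regularity} derives Theorem~\ref{thm:main} from a partitioning theorem, which is proved in Section~\ref{sec:construction}. Section~\ref{sec:equitable} proves Theorem~\ref{thm:equitable}, and Section~\ref{sec:open} discusses what remains open.

\subsection*{Notation}
All polynomials are real. For a polynomial $f$ on $\R^n$, we write $Z(f)$ for its real zero set and $\deg_{x_j}f$ for its degree in $x_j$. The \emph{cells} of $f$ are the connected components of $\R^n\setminus Z(f)$. They are open, and their boundaries lie in $Z(f)$. A polynomial \emph{crosses} a set if it takes both a positive and a negative value there. Distances are measured in the maximum norm. Both $X\lesssim_d Y$ and $X=O_d(Y)$ mean that $X\leq CY$ with $C$ depending only on $d$, and $[k]=\{1,\ldots,k\}$.

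\section{Perturbed polynomial partitioning}
\label{sec:regularity}

If the points may be moved by an arbitrarily small amount, then polynomial partitioning has no exceptional set.

\begin{theorem}[Perturbed polynomial partitioning]
\label{thm:partition}
Let $P\subset\R^d$ be finite, let $A\geq1$, and let $\rho>0$. There exist a polynomial $f$ of degree at most $2d^2A$ and a map $p\mapsto p^*$ from $P$ to $\R^d\setminus Z(f)$ such that
\begin{itemize}
\item $p^*$ is within distance $\rho$ of $p$ for every $p\in P$; and
\item at most $\ceil{|P|/A^d}$ points of $P$ are mapped into any one cell of $f$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:construction}. Given any $f$ and any map with these properties, put two points of $P$ in the same part when they are mapped into the same cell. We call the result an \emph{$(A,\rho)$-partition} of $P$.

We need two lemmas. The first says that a small enough motion is harmless for all hypergraphs at once.

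\begin{lemma}
\label{lem:stable}
Given finite sets $P_1,\ldots,P_k\subset\R^d$ and $D\geq1$, there exists $\rho>0$ with the following property. For every semialgebraic hypergraph $H$ on $P_1,\ldots,P_k$ of total degree at most $D$, there is a finite set $\cG_H$ of polynomials, with degrees summing to at most $2D$, such that whenever $x\in\R^{dk}$ is within $\rho$ of an edge and $y\in\R^{dk}$ is within $\rho$ of a non-edge, some $g\in\cG_H$ satisfies $g(x)g(y)<0$.
\end{lemma}

\begin{proof}
There are only finitely many hypergraphs on $P_1,\ldots,P_k$, so it suffices to find $\rho$ for one $H$. Fix polynomials $g_1,\ldots,g_t$ defining $H$. Choose $\delta>0$ smaller than every non-zero value that any $|g_r|$ takes on $P_1\times\cdots\times P_k$, and let $\cG_H=\{g_r\pm\delta:r\in[t]\}$.

If $p$ is an edge and $q$ is a non-edge, then $\sgn g_r(p)\neq\sgn g_r(q)$ for some $r$. Hence $\delta$ or $-\delta$ lies strictly between $g_r(p)$ and $g_r(q)$, which means that $g(p)g(q)<0$ for some $g\in\cG_H$. This inequality persists in a neighborhood of $(p,q)$, and there are finitely many pairs $(p,q)$.
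\end{proof}

The second lemma counts crossed cells.

\begin{lemma}
\label{lem:crossing}
Let $f,g\in\R[x_1,\ldots,x_n]$, and let $a_1,\ldots,a_n$ be positive integers with $a_j\geq\deg_{x_j}f$ and $a_j\geq\deg g$ for all $j$. The number of cells of $f$ crossed by $g$ is at most
\[(8n)^n\,\frac{\deg g}{\min_j a_j}\,a_1\cdots a_n.\]
\end{lemma}

\begin{proof}
We may assume that $a_1=\min_ja_j$ and that $e=\deg g\geq1$. Put $m_1=8ne$ and $m_j=8na_j$ for $j\geq2$. Given $M\geq1$ distinct cells $C_1,\ldots,C_M$ crossed by $g$, we must show that $M\leq m_1\cdots m_n$. Define the \emph{weight} of a monomial $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ to be $\sum_j\alpha_j/m_j$.

\smallskip
\emph{Step 1: division.} For large $L$, the polynomial $h=x_1^{e+1}+Lg$ also crosses every $C_i$, and so vanishes at some $z_i\in C_i$. Write
\[f=qh+R\qquad\text{with}\qquad\deg_{x_1}R\leq e.\]
The remainder $R$ is obtained from $f$ by repeatedly replacing $x_1^{e+1}$ with $-Lg$. This turns each power $x_1^s$ with $s\leq a_1$ into a polynomial of degree at most $a_1$, so $\deg_{x_j}R\leq a_j+a_1\leq2a_j$ for $j\geq2$. Thus $R$ and $h$ have degree at most $m_j/(4n)$ in $x_j$ for every $j$, and all monomials of $R^2$ and $h^2$ have weight at most $1/2$.

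\smallskip
\emph{Step 2: a critical point in each cell.} Let $S=1+\sum_jx_j^{m_j}$. Since $R(z_i)=f(z_i)\neq0$, we can fix $\eta>0$ so that $B=\{R^2\geq\eta S\}$ contains every $z_i$. A monomial of weight $w$ has absolute value at most $S^w$, so $R^2$ is at most a constant times $S^{1/2}$. Therefore $S$ is bounded on $B$, and $B$ is compact. Set $\lambda=\max_Bq^2$ and
\[F=R^2-\lambda h^2-\eta S.\]
The set $W=\{F\geq0\}$ is a compact subset of $B$ containing every $z_i$. It avoids $Z(f)$, because on $B\cap Z(f)$ we have $R=-qh$ and so $F=(q^2-\lambda)h^2-\eta S<0$. Hence $W\cap C_i$ is compact and non-empty. Let $y_i$ maximize $F$ on it. Then $y_i$ maximizes $F$ on the whole open set $C_i$, so $\nabla F(y_i)=0$.

\smallskip
\emph{Step 3: counting the critical points.} On $Y=\{y_1,\ldots,y_M\}$ we have
\[\eta m_jx_j^{m_j-1}=\frac{\partial}{\partial x_j}(R^2-\lambda h^2)\qquad\text{for all }j\in[n].\]
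The left side has weight $1-1/m_j$, and each monomial on the right has weight at most $1/2-1/m_j$. So any monomial divisible by some $x_j^{m_j-1}$ agrees on $Y$ with a linear combination of monomials whose weights are smaller by at least $1/2$. By iterating, every polynomial agrees on $Y$ with a linear combination of the monomials that have $\alpha_j<m_j-1$ for all $j$. There are fewer than $m_1\cdots m_n$ of these. Every function on the finite set $Y$ is the restriction of a polynomial, so $M\leq m_1\cdots m_n$.
\end{proof}

\begin{corollary}
\label{cor:parts}
An $(A,\rho)$-partition of a finite subset of $\R^d$ has $O_d(A^d)$ parts.
\end{corollary}

\begin{proof}
Regard its polynomial $f$ as a polynomial on $\R^{d+1}$. Each cell $C$ becomes a cell $C\times\R$, which is crossed by $g=x_{d+1}$. Apply Lemma~\ref{lem:crossing} with every $a_j$ equal to $\ceil{2d^2A}$.
\end{proof}

We now combine the two lemmas. Theorem~\ref{thm:main} needs only the case of the next proposition in which $Q_i=P_i$ and the $A_i$ are equal. The general case is used in Section~\ref{sec:equitable}.

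\begin{proposition}
\label{prop:error}
Let $P_1,\ldots,P_k$, $D$, and $\rho$ be as in Lemma~\ref{lem:stable}. For each $i\in[k]$, let $\Pi_i$ be an $(A_i,\rho)$-partition of a set $Q_i\subseteq P_i$ with $|Q_i|\geq A_i^d$. Then for every semialgebraic hypergraph $H$ on $P_1,\ldots,P_k$ of total degree at most $D$, the non-homogeneous boxes of $\Pi_1,\ldots,\Pi_k$ have total size
\[\lesssim_{d,k}\frac{D}{\min_iA_i}\,|Q_1|\cdots|Q_k|.\]
\end{proposition}

\begin{proof}
We may assume that $\min_iA_i\geq D$, since otherwise the bound is trivial. Let $f_i$ be the polynomial that defines $\Pi_i$, and let $f(x_1,\ldots,x_k)=f_1(x_1)\cdots f_k(x_k)$ for $x_1,\ldots,x_k\in\R^d$. The cells of $f$ are the products of cells of $f_1,\ldots,f_k$. So the map $(p_1,\ldots,p_k)\mapsto(p_1^*,\ldots,p_k^*)$ sends each box into a cell of $f$, and distinct boxes into distinct cells.

The cell of a non-homogeneous box contains a point within $\rho$ of an edge and a point within $\rho$ of a non-edge. By Lemma~\ref{lem:stable}, it is crossed by some $g\in\cG_H$. The integer $\ceil{2d^2A_i}$ is at least $2D$ and bounds the degree of $f$ in each coordinate of $x_i$. Summing Lemma~\ref{lem:crossing} over $g\in\cG_H$, we find that the number of non-homogeneous boxes is
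\[\lesssim_{d,k}\frac{D}{\min_iA_i}\,A_1^d\cdots A_k^d.\]
Each box has size at most $\prod_i\ceil{|Q_i|/A_i^d}\leq2^k\prod_i(|Q_i|/A_i^d)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=CD/\epsilon$, where $C=C(d,k)\geq1$ exceeds the constant in Proposition~\ref{prop:error} for all uniformities up to $k$. Suppose first that $|P_i|\geq A^d$ for all $i$. Take $\rho$ from Lemma~\ref{lem:stable} and let $\Pi_i$ be an $(A,\rho)$-partition of $P_i$. It has $O_d(A^d)$ parts by Corollary~\ref{cor:parts}. By Proposition~\ref{prop:error}, the error is at most $CD/A=\epsilon$ for every $H$.

In general, split each $P_i$ with $|P_i|<A^d$ into singletons, and apply the previous paragraph to the remaining sets. (If none remain, every box is homogeneous.) Substituting one point from each small set into the polynomials defining $H$ gives a semialgebraic hypergraph of total degree at most $D$ on the remaining sets. The fraction of tuples in non-homogeneous boxes for $H$ is the average of the same fraction for these hypergraphs, so it is at most $\epsilon$.
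\end{proof}

\section{Constructing the partition}
\label{sec:construction}

We use the polynomial ham sandwich theorem of Stone and Tukey. It is the Borsuk--Ulam theorem applied on the unit sphere of the space of polynomials of degree at most $a$.

\begin{theorem}[{\cite{ST42}}]
\label{thm:ham-sandwich}
Let $\mu_1,\ldots,\mu_m$ be finite, absolutely continuous measures on $\R^d$. If $\binom{a+d}{d}>m$, then some non-zero polynomial $h$ of degree at most $a$ satisfies
\[\mu_i(\{h>0\})=\mu_i(\{h<0\})=\tfrac12\mu_i(\R^d)\qquad\text{for all }i\in[m].\]
\end{theorem}

Since $\binom{a+d}{d}\geq((a+1)/d)^d$, we may take $a=\floor{dm^{1/d}}$. The following proof is the repeated bisection of Guth and Katz \cite{GK15}, with open sets in place of points.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Each $p\in P$ carries a non-empty open set $U_p$, which starts as the open ball of radius $\rho$ around $p$ and only shrinks. After $j$ rounds we will have polynomials $h_1,\ldots,h_j$ such that $(\sgn h_1,\ldots,\sgn h_j)$ takes a constant value in $\{-1,1\}^j$ on each $U_p$, and each value occurs for at most $\ceil{|P|/2^j}$ points $p$. This holds for $j=0$.

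In round $j+1$, group the points of $P$ into at most $2^j$ classes according to this value. For each class $T$, let $\mu_T$ be the sum of the uniform probability measures on the sets $U_p$ with $p\in T$. By Theorem~\ref{thm:ham-sandwich}, some non-zero polynomial $h=h_{j+1}$ of degree at most $d2^{j/d}$ bisects every $\mu_T$.

Since $Z(h)$ has measure zero, a point $p\in T$ with $h\geq0$ throughout $U_p$ contributes $1$ to $\mu_T(\{h>0\})=|T|/2$. So there are at most $|T|/2$ such points, and we give them the sign $\sigma_p=1$. Likewise, at most $|T|/2$ points of $T$ have $h\leq0$ throughout $U_p$, and we give them the sign $\sigma_p=-1$. For every other $p\in T$, the set $U_p$ is crossed by $h$. We choose the signs of these points so that each sign is used at most $\ceil{|T|/2}$ times in $T$. Now replace each $U_p$ by the non-empty open set $U_p\cap\{\sigma_ph>0\}$. As $\ceil{\ceil{x}/2}=\ceil{x/2}$, this completes the round.

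Stop after $s$ rounds, where $s\geq0$ is the least integer with $2^s\geq A^d$. Let $f=h_1\cdots h_s$ and pick any $p^*\in U_p$, so that $f(p^*)\neq0$. The signs of $h_1,\ldots,h_s$ are constant on each cell of $f$, so a cell receives at most $\ceil{|P|/A^d}$ points. Finally, using $2^{s-1}<A^d$ and $1-2^{-1/d}\geq1/(2d)$,
\[\deg f\leq\sum_{j=0}^{s-1}d2^{j/d}\leq\frac{dA}{1-2^{-1/d}}\leq2d^2A.\qedhere\]
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\section{Equitable partitions}
\label{sec:equitable}

As in \cite{Mat92}, we cut parts of the desired size out of a partition until about half of the points are used, and then partition the rest afresh. Later rounds use coarser partitions, but for $d\geq2$ this loss is outweighed by the drop in the number of points.

\begin{proof}[Proof of Theorem~\ref{thm:equitable}]
Let $K$ be a power of two. We will find equitable partitions with at most $K$ parts and error $O_{d,k}(DK^{-1/d})$. The theorem follows by taking $K$ between $(CD/\epsilon)^d$ and $2(CD/\epsilon)^d$ for a large constant $C=C(d,k)$. Sets with fewer than $K$ points are split into singletons and handled as in the proof of Theorem~\ref{thm:main}. So assume that $|P_i|\geq K$ for all $i$, and take $\rho$ from Lemma~\ref{lem:stable}.

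If $d=1$, split each $P_i$ equitably into $K$ runs of consecutive points. This is a $(K,\rho)$-partition, with $p^*=p$ and with one root of $f$ between each two neighboring runs. Proposition~\ref{prop:error} gives the required error.

Now let $d\geq2$. By Corollary~\ref{cor:parts}, there is $c=c(d)\geq1$ such that every $(A,\rho)$-partition has at most $cA^d$ parts. Put $r_j=K/2^j$ and $A^{(j)}=(r_j/(4c))^{1/d}$. Fix $i$, let $m=\floor{|P_i|/K}\geq1$, and write $|P_i|$ as a sum of $K$ sizes, each equal to $m$ or $m+1$. We create parts of these sizes in rounds $j=0,1,\ldots$. Round $j$ begins with $r_j$ sizes unused, so the set $Q_i^{(j)}$ of unassigned points satisfies
\[r_jm\leq|Q_i^{(j)}|\leq2r_jm\leq2^{1-j}|P_i|.\]

If $r_j<4c$, split $Q_i^{(j)}$ arbitrarily into parts of the unused sizes and stop. Call these points \emph{exceptional}. There are at most $8c|P_i|/K$ of them.

Otherwise $1\leq(A^{(j)})^d\leq|Q_i^{(j)}|$. Let $\Sigma_i^{(j)}$ be an $(A^{(j)},\rho)$-partition of $Q_i^{(j)}$. It has at most $r_j/4$ members. While more than $r_j/2$ sizes are unused, more than $r_jm/2$ points are unassigned, so some member of $\Sigma_i^{(j)}$ contains more than $2m\geq m+1$ unassigned points. From these we form a part of any unused size. The round ends when $r_j/2$ sizes remain.

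This produces equitable partitions $\Pi_1,\ldots,\Pi_k$ without reference to any hypergraph. Let $H$ have total degree at most $D$. The fraction of tuples in $P_1\times\cdots\times P_k$ that contain an exceptional point is at most $8ck/K$. Consider any other tuple $(p_1,\ldots,p_k)$ in a non-homogeneous box of $\Pi_1,\ldots,\Pi_k$, and suppose that $p_i$ was assigned in round $j_i$. This box lies inside a box of $\Sigma_1^{(j_1)},\ldots,\Sigma_k^{(j_k)}$, which is then also non-homogeneous. For fixed $j_1,\ldots,j_k$, Proposition~\ref{prop:error} shows that such tuples make up a fraction
\[\lesssim_{d,k}DK^{-1/d}\,2^{(\max_ij_i)/d}\,2^{-(j_1+\cdots+j_k)}\leq DK^{-1/d}\,2^{-(j_1+\cdots+j_k)/2}\]
of $P_1\times\cdots\times P_k$. Summing over $j_1,\ldots,j_k\geq0$ gives a total error of $O_{d,k}(DK^{-1/d})$.
\end{proof}

\section{Open problems}
\label{sec:open}

Tidor and Yu ask how the constant in Theorem~\ref{thm:main} depends on $d$ and $k$ \cite[Problem 8.1]{TY24}. Our proof gives $(2dk)^{O(d^2k)}$, which is still far from their lower bound of $(32d)^{-d}$.

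The radius $\rho$ in Lemma~\ref{lem:stable} comes from a finiteness argument, so the proof does not supply a fast algorithm. Rubin \cite{Rub24} computes his slightly larger partitions of $N$ points in expected time $O(N\log(1/\epsilon))$.

\begin{question}
For fixed $d$, $k$, and $D$, can partitions as in Theorem~\ref{thm:equitable} be computed in the same time?
\end{question}

\begin{thebibliography}{FGLNP12}

\bibitem[AMS13]{AMS13}
P.~K. Agarwal, J.~Matou\v{s}ek, and M.~Sharir, \emph{On range searching with semialgebraic sets. II}, SIAM J. Comput. \textbf{42} (2013), 2039--2062.

\bibitem[APPRS05]{APPRS05}
N.~Alon, J.~Pach, R.~Pinchasi, R.~Radoi\v{c}i\'c, and M.~Sharir, \emph{Crossing patterns of semi-algebraic sets}, J. Combin. Theory Ser. A \textbf{111} (2005), 310--326.

\bibitem[BB12]{BB12}
S.~Barone and S.~Basu, \emph{Refined bounds on the number of connected components of sign conditions on a variety}, Discrete Comput. Geom. \textbf{47} (2012), 577--597.

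\bibitem[BB16]{BB16}
S.~Barone and S.~Basu, \emph{On a real analog of Bezout inequality and the number of connected components of sign conditions}, Proc. Lond. Math. Soc. \textbf{112} (2016), 115--145.

\bibitem[BPR06]{BPR06}
S.~Basu, R.~Pollack, and M.-F. Roy, \emph{Algorithms in real algebraic geometry}, second ed., Springer, 2006.

\bibitem[BV24]{BV24}
B.~Bukh and A.~Vasileuski, \emph{New bounds for the same-type lemma}, Electron. J. Combin. \textbf{31} (2024), arXiv:2309.10731.

\bibitem[FGLNP12]{FGLNP12}
J.~Fox, M.~Gromov, V.~Lafforgue, A.~Naor, and J.~Pach, \emph{Overlap properties of geometric expanders}, J. Reine Angew. Math. \textbf{671} (2012), 49--83.

\bibitem[FPS16]{FPS16}
J.~Fox, J.~Pach, and A.~Suk, \emph{A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing}, SIAM J. Comput. \textbf{45} (2016), 2199--2223.

\bibitem[Gow97]{Gow97}
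W.~T. Gowers, \emph{Lower bounds of tower type for Szemer\'edi's uniformity lemma}, Geom. Funct. Anal. \textbf{7} (1997), 322--337.

\bibitem[GK15]{GK15}
L.~Guth and N.~H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. (2) \textbf{181} (2015), 155--190.

\bibitem[Mat92]{Mat92}
J.~Matou\v{s}ek, \emph{Efficient partition trees}, Discrete Comput. Geom. \textbf{8} (1992), 315--334.

\bibitem[Mil64]{Mil64}
J.~Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem[PR93]{PR93}
R.~Pollack and M.-F. Roy, \emph{On the number of cells defined by a set of polynomials}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 573--577.

\bibitem[Rub24]{Rub24}
N.~Rubin, \emph{An efficient regularity lemma for semi-algebraic hypergraphs}, arXiv:2407.15518.

\bibitem[ST12]{ST12}
J.~Solymosi and T.~Tao, \emph{An incidence theorem in higher dimensions}, Discrete Comput. Geom. \textbf{48} (2012), 255--280.

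\bibitem[ST42]{ST42}
A.~H. Stone and J.~W. Tukey, \emph{Generalized ``sandwich'' theorems}, Duke Math. J. \textbf{9} (1942), 356--359.

\bibitem[Sze78]{Sze78}
E.~Szemer\'edi, \emph{Regular partitions of graphs}, Probl\`emes combinatoires et th\'eorie des graphes, Colloq. Internat. CNRS, vol.~260, CNRS, Paris, 1978, pp.~399--401.

\bibitem[TY24]{TY24}
J.~Tidor and H.-H.~H. Yu, \emph{Multilevel polynomial partitioning and semialgebraic hypergraphs: regularity, Tur\'an, and Zarankiewicz results}, arXiv:2407.20221.

\bibitem[Wal20]{Wal20}
M.~N. Walsh, \emph{The polynomial method over varieties}, Invent. Math. \textbf{222} (2020), 469--512.

\end{thebibliography}

\end{document}
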